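\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm,marginratio=1:1]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tors}{tors}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\tR}{\widetilde{R}}

\begin{document}
\title{Small components of compactified Jacobians}
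\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the smallest generically reduced component of the compactified Jacobian of an integral curve of arithmetic genus $g$. Every tangent space has dimension at least $(1-o(1))g^{2/3}$, and for every $g$ some curve has a generically smooth component of dimension at most $(3+o(1))g^{2/3}$. Components of dimension $O(g^{4/5})$ occur already for complete intersection singularities of embedding dimension four.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an integral projective curve of arithmetic genus $g$ over an algebraically closed field $\kk$. The compactified Jacobian $\Jb(X)$ parameterizes torsion-free sheaves of rank one on $X$. It is a disjoint union of isomorphic projective schemes, one for each degree~\cite{AK}. In each degree, the closure of the locus of line bundles is an irreducible component of dimension $g$.

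If the singularities of $X$ are planar, there are no other components, by Altman, Iarrobino and Kleiman~\cite{AIK}. Otherwise there always are, by Rego~\cite{Rego} and Kleiman and Kleppe~\cite{KK}. Little is known about them. They are usually detected by producing a family of dimension at least $g$. For non-Gorenstein curves, Kass~\cite{Kass1} found a generically reduced extra component of dimension exactly $g$. He also showed that $\Jb(X)$ can be nonreduced~\cite{Kass2}.

We ask how far below $g$ the dimension of a component can be. The corresponding question for Hilbert schemes of points on smooth varieties has a long history. Iarrobino and Emsalem~\cite{IE} found a component of $\Hilb_8(\mathbb{A}^4)$ which is smaller than the smoothable one. Satriano and Staal~\cite{SS} answered a question of Iarrobino by finding components of the punctual Hilbert scheme which are smaller than the curvilinear one. On $\mathbb{A}^3$ both questions are open~\cite[Problem~IV]{Jel}.

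\subsection{Small components}

Call a component of $\Jb(X)$ \emph{small} if its dimension is less than $g$. Our main result says that small components exist in abundance and gives the exact exponent for the generically reduced ones.

\begin{theorem}\label{thm:main}
Let $\kk$ be an algebraically closed field.
\begin{enumerate}
\item Let $X$ be an integral projective curve of arithmetic genus $g$, and let $t$ be the dimension of the tangent space to $\Jb(X)$ at any closed point. Then
\[ g\leq t^{3/2}+2t. \]
In particular, every generically reduced component has dimension at least $(1-o(1))g^{2/3}$.
\item For every $g$ there is an integral projective curve $X$ of arithmetic genus $g$ such that $\Jb(X)$ has a generically smooth component of dimension at most $(3+o(1))g^{2/3}$.
\end{enumerate}
\end{theorem}

The curves in the second part have unbounded embedding dimension. Much milder singularities suffice to obtain components of dimension $o(g)$.

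\begin{theorem}\label{thm:ci}
Let $a\geq 2$, let $b$ be a positive multiple of $a$, and assume that $2b\neq 0$ in $\kk$. Let $X$ be an integral projective rational curve whose only singularity is
\begin{equation}\label{eq:ci}
\kk[\![x,y,z,w]\!]/(xw-yz,\ y^a-z^a,\ x^b-w^b).
\end{equation}
Then $g=ab(a+b-1)$, and $\Jb(X)$ has a generically smooth component of dimension
\[ ab(a-1)+2b(2b-1). \]
This component is small for all $a\geq 4$. If $\operatorname{char}\kk\neq 2$, then for every $g$ there is a locally complete intersection curve of genus $g$ and embedding dimension at most four whose compactified Jacobian has a generically smooth component of dimension $O(g^{4/5})$.
\end{theorem}

For instance, $a=b=4$ gives a component of dimension $104$ in genus $112$. The smallest genus we obtain is $25$, with a component of dimension $24$; see Example~\ref{ex:segre}. There are also consequences for Hilbert schemes of points on singular varieties.

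\begin{corollary}\label{cor:hilb}
In Theorem~\ref{thm:ci} take $a=b\geq 4$ and put $d=a^3$. Then $\Hilb_d(X)$ has a generically smooth component of dimension $2a(2a-1)<4d^{2/3}$. The Hilbert scheme of $d$ points on the threefold node $xw=yz$ has a component of dimension at most $2d+2a(2a-1)<3d$.
\end{corollary}

The closest earlier source of small components that we know of is indirect. Suppose that $I$ is a nonprincipal fractional ideal of a Gorenstein curve singularity and that $\Ext^1(I,I)=0$. Then twisting by line bundles sweeps out a small component. The Huneke--Wiegand conjecture~\cite{HW} predicts that there are no such ideals, but we understand that a counterexample has recently been announced. Our examples are not rigid and do not depend on this. We are not aware of earlier components of dimension $o(g)$, or of an earlier general lower bound.

The argument has three steps. First, we express the tangent space at a fractional ideal $K$ through the torsion of $K\otimes K^\vee$. A Fitting ideal estimate then bounds the genus by the tangent dimension times the number of generators of $K$ or $K^\vee$. One of these two numbers is at most about the square root of the tangent dimension, and this gives the lower bound.

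Second, we consider a singularity made of $m$ Gorenstein curves, any two of which meet in a reduced point. The direct sum of their structure sheaves has only $m(m-1)$ local first order deformations. All of them integrate, inside a Grassmannian.

Third, we place the $m$ curves in the fibres of a Segre variety. This makes the genus of their union large, while the number $m(m-1)$ stays the same.

\subsection{Open questions and further directions}

Theorem~\ref{thm:main}(1) concerns tangent spaces, so it does not bound the dimension of a generically nonreduced component. We do not know whether such components can have dimension $o(g^{2/3})$. For generically reduced components we have not determined the constant, which lies between $1$ and $3$. Our singularities have many branches, and it would be interesting to have unibranch examples.

We also leave open the case of embedding dimension three. For locally complete intersection curves, a small component there would solve~\cite[Problem~IV]{Jel}. Indeed, for $d\gg 0$ the Abel map makes $\Hilb_d(X)$ a projective bundle of relative dimension $d-g$ over the part of $\Jb(X)$ of the corresponding degree~\cite{AK}. Formally locally, $\Hilb_d(X)$ is cut out of $\Hilb_d(\mathbb{A}^3)$ by $2d$ equations. So a small component of $\Jb(X)$ forces a component of $\Hilb_d(\mathbb{A}^3)$ of dimension less than $3d$.

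\section{Preliminaries}

From now on, a \emph{curve} is integral and projective. A \emph{curve singularity} is a reduced complete local Noetherian $\kk$-algebra $(R,\mm)$ of dimension one with residue field $\kk$. We write $Q$ for its total ring of fractions, $\tR$ for its normalization, and $\delta(R)=\ell(\tR/R)$, where $\ell$ denotes length. For a finitely generated $R$-module $M$, we write $\mu(M)$ for its minimal number of generators and $\tors M$ for its torsion submodule.

A \emph{fractional ideal} is a finitely generated submodule of $Q$ which contains a nonzerodivisor. Fix a canonical fractional ideal $\omega$ and put $K^\vee=\omega:K$. We use the following standard facts; see~\cite[Chapter~3]{BH} and~\cite[Chapter~IV]{Serre}.
\begin{itemize}
\item The operation $K\mapsto K^\vee$ is a duality on fractional ideals, and it preserves relative lengths. In particular $K^\vee:K^\vee=K:K$. Moreover $\Ext^i_R(K,\omega)=0$ for $i>0$.
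\item For every finitely generated $M$ we have $\ell(\Ext^1_R(M,\omega))=\ell(\tors M)$.
\item For a nonzerodivisor $f\in R$, the length $\ell(K/fK)$ does not depend on the fractional ideal $K$.
\item The ring $R$ is Gorenstein if and only if $\Ext^1_R(\kk,R)\simeq\kk$, if and only if $\ell(\tR/(R:\tR))=2\delta(R)$.
\item Any finite list of curve singularities is the list of singularities of some curve, and the genus of its normalization can be prescribed. Such a curve is obtained by gluing points on a smooth one.
\end{itemize}

For a fractional ideal $K$ with endomorphism ring $E=K:K$, we put
\[
\varepsilon(K)=\ell(\tR/E),\qquad \rho(K)=\ell(\Ext^1_R(K,K)),\qquad \tau(K)=\varepsilon(K)+\rho(K).
\]

\begin{proposition}\label{prop:tangent}
Let $X$ be a curve whose normalization has genus $\widetilde g$, and let $[F]\in\Jb(X)$. Then
\[
g=\widetilde g+\sum_p\delta(\widehat{\OO}_{X,p})
\qquad\text{and}\qquad
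\dim T_{[F]}\Jb(X)=\widetilde g+\sum_p\tau(\widehat F_p),
\]
where $p$ runs over the singular points of $X$.
\end{proposition}

\begin{proof}
The first formula is classical. The tangent space is $\Ext^1(F,F)$, and on a curve there is an exact sequence
\[
0\to H^1(X,\mathcal{E}nd\,F)\to\Ext^1(F,F)\to\bigoplus_p\Ext^1_{\OO_{X,p}}(F_p,F_p)\to 0.
\]
The sheaf $\mathcal{E}nd\,F$ is the pushforward of the structure sheaf of a partial normalization of $X$. The genus of this partial normalization is $\widetilde g+\sum_p\varepsilon(\widehat F_p)$.
\end{proof}

\subsection{Tensor products of fractional ideals}

In this subsection we fix a curve singularity $R$ and a fractional ideal $K$. We abbreviate $E=K:K$, $\varepsilon=\varepsilon(K)$, $\rho=\rho(K)$ and $\tau=\tau(K)$. Tensor products are taken over $R$.

Since $\kk$ is infinite, every fractional ideal $L$ contains an element $u$ with $u\tR=L\tR$. If $L:L=E$, then $E\subseteq u^{-1}L\subseteq\tR$. Hence
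\begin{equation}\label{eq:embed}
\text{each of $K$ and $K^\vee$ is isomorphic to a submodule of $\tR$ of colength at most $\varepsilon$.}
\end{equation}

The next lemma is well known from work on the Huneke--Wiegand conjecture.

\begin{lemma}\label{lem:duality}
We have $\rho=\ell(\tors(K\otimes K^\vee))$. In particular $\tau(K^\vee)=\tau(K)$.
\end{lemma}

\begin{proof}
Since $K=\mathrm{R}\!\Hom(K^\vee,\omega)$, we have $\mathrm{R}\!\Hom(K,K)=\mathrm{R}\!\Hom(K\otimes^{\mathrm{L}}K^\vee,\omega)$. The module $\Tor_1(K,K^\vee)$ has finite length, so it has no nonzero maps to $\omega$. The spectral sequence now gives $\Ext^1(K,K)\simeq\Ext^1(K\otimes K^\vee,\omega)$. The latter module has the same length as $\tors(K\otimes K^\vee)$.
\end{proof}

\begin{lemma}\label{lem:generators}
We have $\min\{\mu(K),\mu(K^\vee)\}\leq\sqrt{\tau}+1$.
\end{lemma}

\begin{proof}
If $R$ is regular, then $\mu(K)=1$. In general, choose $x\in\mm$ with $x\tR=\mm\tR$. Every fractional ideal $L$ satisfies
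\[
\mu(L)\leq\ell(L/xL)=\ell(\tR/x\tR)=\mu(\tR),
\]
and $\mu(\tR)\leq\mu(K)+\varepsilon$ by~\eqref{eq:embed}. The quotient of $K\otimes K^\vee$ by its torsion is the fractional ideal $KK^\vee$. By Lemma~\ref{lem:duality} we obtain
\[
\mu(K)\mu(K^\vee)=\mu(K\otimes K^\vee)\leq\rho+\mu(KK^\vee)\leq\rho+\varepsilon+\mu(K).
\]
Thus $\mu(K)(\mu(K^\vee)-1)\leq\tau$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:fitting}
We have $\ell(E/R)\leq\ell(\tors(K\otimes\tR))$.
\end{lemma}

\begin{proof}
Let $k_1,\ldots,k_s$ generate $K$. Let $\mathfrak a\subseteq R$ be the first Fitting ideal of $K$, which is generated by the minors of size $s-1$ of a relation matrix.

We claim that $\mathfrak aE\subseteq R$. Take $s-1$ relations among the $k_i$, and let $\Delta_1,\ldots,\Delta_s$ be the signed maximal minors of the matrix they form. Over each field factor of $Q$ there are two possibilities. Either the relations are dependent, and all the $\Delta_i$ vanish. Or they are independent, and then $(\Delta_i)$ is proportional to the nonzero vector $(k_i)$, since both are orthogonal to the relations. So there is $c\in Q$ with $\Delta_i=ck_i$ for all $i$. It follows that $cK\subseteq R$, and hence $\Delta_iE\subseteq cK\subseteq R$. This proves the claim.

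The ring $\tR$ is a product of discrete valuation rings, and $K\otimes\tR\simeq\tR\oplus\tors(K\otimes\tR)$. Fitting ideals commute with base change, so
\[
\ell(\tR/\mathfrak a\tR)=\ell(\tors(K\otimes\tR)).
\]
Choose $f\in\mathfrak a$ with $f\tR=\mathfrak a\tR$. Then $fE\subseteq R\subseteq E$, so $\ell(E/R)\leq\ell(E/fE)=\ell(\tR/f\tR)$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\delta(R)\leq\tau+\mu(K)\varepsilon$ and $\delta(R)\leq\tau^{3/2}+2\tau$.
\end{proposition}

\begin{proof}
Embed $K^\vee$ in $\tR$ as in~\eqref{eq:embed}, and consider the exact sequence
\[
K\otimes K^\vee\to K\otimes\tR\to K\otimes(\tR/K^\vee)\to 0.
\]
The third module has length at most $\mu(K)\varepsilon$. The first map becomes an isomorphism after tensoring with $Q$, so the preimage of a torsion element is torsion. By Lemma~\ref{lem:duality} we get
\[
\ell(\tors(K\otimes\tR))\leq\rho+\mu(K)\varepsilon.
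\]
Since $\delta(R)=\varepsilon+\ell(E/R)$, the first inequality follows from Lemma~\ref{lem:fitting}.

Replacing $K$ by $K^\vee$ changes neither $\varepsilon$ nor $\tau$. So by Lemma~\ref{lem:generators} we may assume that $\mu(K)\leq\sqrt\tau+1$. As $\varepsilon\leq\tau$, the second inequality follows from the first.
\end{proof}

\subsection{Bouquets of Gorenstein curves}

\begin{definition}
A curve singularity $R$ is a \emph{bouquet with $m\geq2$ pieces} if it is given with ideals $I_1,\ldots,I_m$ such that
\begin{enumerate}
\item each $R_i=R/I_i$ is a Gorenstein curve singularity which is not regular,
\item $I_1\cap\cdots\cap I_m=0$, and $I_i+I_j=\mm$ for all $i\neq j$.
\end{enumerate}
\end{definition}

The pieces have no common branch, so $\tR=\prod\tR_i$. Let $\mm_i$ be the maximal ideal of $R_i$. Inside $\tR$ we have the fractional ideals
\[
N=\prod_i\mm_i\ \subseteq\ E=\prod_iR_i\ \subseteq\ E^+=\prod_i(\mm_i:\mm_i).
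\]
Both $E$ and $E^+$ are rings. Since $R_i$ is not regular, we have $\mm_i:\mm_i=R_i:\mm_i$. Since $R_i$ is Gorenstein, this ring has length one over $R_i$. Hence
\begin{equation}\label{eq:lengths}
\mm E^+=N,\qquad \dim_\kk E/N=m,\qquad \dim_\kk E^+/N=2m.
\end{equation}

\begin{lemma}\label{lem:ext}
For a bouquet with $m$ pieces we have $\rho(E)=m(m-1)$. Consequently,
\[ \tau(E)=m(m-1)+\sum_i\delta(R_i). \]
\end{lemma}

\begin{proof}
The module $\Ext^1_R(R_i,R_j)$ is the cokernel of $R_j\to\Hom_R(I_i,R_j)$. The ideal $\bigcap_{l\neq j}I_l$ annihilates $I_j$ and contains a nonzerodivisor on $R_j$. Therefore every homomorphism $I_i\to R_j$ vanishes on $I_i\cap I_j$.

For $i=j$ this shows that $\Ext^1_R(R_i,R_i)=0$. For $i\neq j$ we have $I_i/(I_i\cap I_j)=\mm_j$, so
\[
\Ext^1_R(R_i,R_j)\simeq\Hom_{R_j}(\mm_j,R_j)/R_j\simeq\Ext^1_{R_j}(\kk,R_j)\simeq\kk.
\]
Summing over all pairs gives $\rho(E)$. Finally $E:E=E$, so $\varepsilon(E)=\sum_i\delta(R_i)$.
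\end{proof}

We now integrate these tangent vectors. The family we use is a variant of the presentation scheme of Altman and Kleiman~\cite{AKpres}.

\begin{proposition}\label{prop:component}
Let $X$ be a curve whose normalization has genus $\widetilde g$. Suppose that every singular point $p$ is a bouquet, with $m_p$ pieces and with associated rings $E_p\subseteq E_p^+$. Then $\Jb(X)$ has a generically smooth component of dimension
\[ D=\widetilde g+\sum_p\tau(E_p). \]
\end{proposition}

\begin{proof}
Let $X'\to X$ and $\pi\colon X^+\to X$ be the partial normalizations whose completed semilocal rings over $p$ are $E_p$ and $E_p^+$, respectively. Let $F_0$ be the pushforward of $\OO_{X'}$ to $X$. By Proposition~\ref{prop:tangent}, the tangent space to $\Jb(X)$ at $[F_0]$ has dimension $D$. It is therefore enough to find an irreducible family of dimension $D$ through $[F_0]$. Then $[F_0]$ is a smooth point, and the family is dense in the unique component containing it.

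Let $L$ be a line bundle of degree zero on $X^+$. By~\eqref{eq:lengths}, the space $V_p(L)=\pi_*L/\mm_p\pi_*L$ has dimension $2m_p$. Given a collection $U$ of subspaces $U_p\subseteq V_p(L)$ of dimensions $m_p$, put
\[
F_{L,U}=\ker\Big(\pi_*L\to\bigoplus_pV_p(L)/U_p\Big).
\]
This is a torsion-free sheaf of rank one on $X$.

Choose a Poincar\'e bundle on $X^+\times\Pic^0(X^+)$. The spaces $V_p(L)$ then form vector bundles on $\Pic^0(X^+)$, and the pairs $(L,U)$ are parameterized by a fibre product $G$ of Grassmann bundles. The sheaves $F_{L,U}$ form a flat family over $G$, since this family is the kernel of a surjection of flat families. We obtain a morphism $G\to\Jb(X)$. The variety $G$ is irreducible. The genus of $X^+$ is $\widetilde g+\sum_p(\varepsilon(E_p)-m_p)$, so Lemma~\ref{lem:ext} gives
\[
\dim G=\widetilde g+\sum_p\big(\varepsilon(E_p)-m_p+m_p^2\big)=D.
\]

Let $G^\circ\subseteq G$ be the open subset where each $U_p$ generates $V_p(L)$ as an $E_p^+$-module. It contains the point with $L=\OO_{X^+}$ and $U_p=E_p/N_p$, and this point maps to $[F_0]$. On $G^\circ$, Nakayama's lemma gives $F_{L,U}\cdot\pi_*\OO_{X^+}=\pi_*L$. An isomorphism $F_{L,U}\simeq F_{L',U'}$ is determined at the generic point of $X$, so it extends to an isomorphism $L\simeq L'$. The automorphisms of $L$ are scalars, so $(L,U)$ and $(L',U')$ are the same point of $G^\circ$. Thus $G^\circ\to\Jb(X)$ is injective on closed points, and its image has dimension $D$.
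\end{proof}

For Gorenstein bouquets the same Grassmannian appears on the Hilbert scheme.

\begin{proposition}\label{prop:hilb}
Let $R$ be a Gorenstein bouquet with $m$ pieces, which is the singularity of a curve $X$ at a point. Let $\cc=R:E$ and $d=\ell(E/R)$. Then $\cc$ defines a smooth point of $\Hilb_d(X)$, and the dimension at this point is $m(m-1)$.
\end{proposition}

\begin{proof}
By duality, $\ell(R/\cc)=d$ and $R:\cc=E$. The ideal $\cc$ is the product of the canonical modules of the Gorenstein rings $R_i$, so $\cc=cE$ for a unit $c$ of $Q$. Consider the exact sequence
\[
0\to\Hom(\cc,\cc)\to\Hom(\cc,R)\to\Hom(\cc,R/\cc)\to\Ext^1(\cc,\cc)\to\Ext^1(\cc,R)=0.
\]
Its first two terms are both equal to $E$. By Lemma~\ref{lem:ext}, the tangent space $\Hom(\cc,R/\cc)$ has dimension $m(m-1)$.

We have $\mm\cdot cE^+=cN\subseteq R$, so $cE^+\subseteq R:\mm$. The module $(R:\mm)/R$ has length one. Hence $B=(cE^+\cap R)/cN$ is a vector space of dimension at least $2m-1$, and it is annihilated by $\mm$. The preimage of each $m$-dimensional subspace of $B$ is an ideal of colength $d$, and $\cc$ is one of these ideals. So $\Hilb_d(X)$ contains a Grassmannian of dimension at least $m(m-1)$ through $[\cc]$.
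\end{proof}

\subsection{Cones over points}

Let $\Gamma$ be a finite set of points in a projective space, with Hilbert function $H_\Gamma$. Let $R_\Gamma$ be the completion of its homogeneous coordinate ring. The normalization of the coordinate ring is $\kk^\Gamma[t]$, so
\begin{equation}\label{eq:delta}
\delta(R_\Gamma)=\sum_{j\geq0}\big(|\Gamma|-H_\Gamma(j)\big).
\end{equation}
Suppose that $\Gamma=\Gamma_1\sqcup\cdots\sqcup\Gamma_m$ and that the linear spans of the $\Gamma_i$ are pairwise disjoint. Then for $i\neq j$ every linear form is the sum of one vanishing on $\Gamma_i$ and one vanishing on $\Gamma_j$. So $R_\Gamma$ is a bouquet, provided that each $R_{\Gamma_i}$ is Gorenstein and not regular.

\begin{example}\label{ex:segre}
Let $n\geq3$, and let $\Sigma\subseteq\mathbb{P}^{n-2}$ consist of $n$ points in linearly general position. Then $H_\Sigma=(1,n-1,n,n,\ldots)$, so $\delta(R_\Sigma)=n$. No linear form vanishes at exactly $n-1$ of the points. Hence the conductor of $R_\Sigma$ is the part of degree at least two, which has colength $2n$ in the normalization. So $R_\Sigma$ is Gorenstein. It is the elliptic $n$-fold point of~\cite{Smyth}.

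Let $\Lambda\subseteq\mathbb{P}^1$ consist of $m\geq2$ points, and let $\Gamma=\Sigma\times\Lambda$ in the Segre embedding of $\mathbb{P}^{n-2}\times\mathbb{P}^1$. The sets $\Sigma\times\{\lambda\}$ have pairwise disjoint spans, so $R_\Gamma$ is a bouquet with $m$ pieces. We have $H_\Gamma(j)=H_\Sigma(j)\cdot\min\{j+1,m\}$. Formula~\eqref{eq:delta} and Lemma~\ref{lem:ext} give
\begin{equation}\label{eq:segre}
\delta(R_\Gamma)=n\binom m2+n+1,\qquad \tau(E)=mn+m(m-1).
\end{equation}
For $(m,n)=(3,6)$ these numbers are $25$ and $24$.
\end{example}

\begin{example}\label{ex:ci}
Let $a$ and $b$ be as in Theorem~\ref{thm:ci}, and consider the three equations in~\eqref{eq:ci}. If $x=0$, they force $w=y=z=0$. So their solutions in $\mathbb{P}^3$ form the set
\[
\Gamma=\{(1:\zeta s:s:\zeta s^2)\ |\ \zeta^a=1,\ s^{2b}=1\}.
\]
This set has $2ab$ elements. By B\'ezout's theorem the complete intersection is reduced, so the ring~\eqref{eq:ci} is $R_\Gamma$.

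The first difference of $H_\Gamma$ is a symmetric sequence supported on the interval $[0,a+b-1]$. By~\eqref{eq:delta} we get $\delta(R_\Gamma)=\frac12|\Gamma|(a+b-1)$.

For fixed $s$, the corresponding $a$ points lie on the line $z=sx$, $w=sy$. These $2b$ lines are pairwise disjoint. The cone over the $a$ points is the plane curve $y^a=s^ax^a$, which is Gorenstein and singular, with $\delta$-invariant $\binom a2$. So $R_\Gamma$ is a bouquet with $2b$ pieces, and
\begin{equation}\label{eq:cinumbers}
\delta(R_\Gamma)=ab(a+b-1),\qquad \tau(E)=ab(a-1)+2b(2b-1),\qquad \ell(E/R_\Gamma)=ab^2.
\end{equation}
\end{example}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\varphi(u)=u^{3/2}+2u$ is superadditive for $u\geq 0$ and satisfies $\varphi(u)\geq u$. For any $[F]\in\Jb(X)$, Propositions~\ref{prop:tangent} and~\ref{prop:lower} give
\[
g\leq\varphi(\widetilde g)+\sum_p\varphi\big(\tau(\widehat F_p)\big)\leq\varphi\big(\dim T_{[F]}\Jb(X)\big).
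\]
At a general point of a generically reduced component, the tangent space has the dimension of that component. This proves the first part.

For the second part we may assume that $g$ is large. Put $m=\lfloor g^{1/3}\rfloor$, and let $n$ be the largest integer with $n\binom m2+n+1\leq g$. Then $n=(2+o(1))m$. By~\eqref{eq:segre}, the bouquet of Example~\ref{ex:segre} has
\[
\tau(E)=(3+o(1))g^{2/3}\qquad\text{and}\qquad \delta=g-g_1,\quad 0\leq g_1\leq\tbinom m2\leq g^{2/3}.
\]
If $g_1\leq g^{4/9}$, put $g_2=g_1$. Otherwise apply the same construction to $g_1$. It gives a second bouquet, with $\tau(E)=O(g^{4/9})$ and $\delta=g_1-g_2$, where $0\leq g_2\leq g^{4/9}$.

Let $X$ be a curve whose singularities are these one or two bouquets and whose normalization has genus $g_2$. Then $X$ has genus $g$. By Proposition~\ref{prop:component}, its compactified Jacobian has a generically smooth component of dimension $(3+o(1))g^{2/3}$.
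\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
The formulas for the genus and for the dimension follow from Proposition~\ref{prop:component} and~\eqref{eq:cinumbers}. The genus exceeds the dimension by $b((a-4)b+2)$, which is positive for $a\geq4$.

For the last claim we may assume that $g$ is large. With $b=a^2$ we have
\[
\delta(R_\Gamma)=a^5+a^4-a^3\qquad\text{and}\qquad\tau(E)<5a^4.
\]
Take the largest $a$ which is nonzero in $\kk$ and satisfies $\delta(R_\Gamma)\leq g$. One of $a+1$ and $a+2$ is also nonzero in $\kk$, so $g-\delta(R_\Gamma)=O(a^4)$. Now apply Proposition~\ref{prop:component} to a curve with this single singularity whose normalization has genus $g-\delta(R_\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hilb}]
The first claim follows from Proposition~\ref{prop:hilb} and~\eqref{eq:cinumbers}, with $m=2a$ and $d=a^3$.

Let $Z$ be the subscheme defined by $\cc$, viewed inside the threefold $xw=yz$, and let $I_Z$ be its ideal there. Evaluating at $y^a-z^a$ and $x^a-w^a$ gives a map $\Hom(I_Z,\OO_Z)\to\OO_Z^{\oplus2}$ with kernel $\Hom(\cc,R/\cc)$. So the tangent space to the Hilbert scheme of the threefold at $[Z]$ has dimension at most $2d+2a(2a-1)$. The same bound holds for every component through $[Z]$. Finally, $2a(2a-1)<a^3$ for $a\geq4$.
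\end{proof}

\end{document}
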